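# On the hyperchaos generated by 5-wave resonances in the Fermi-Pasta-Ulam-Tsingou lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic $(\alpha+\beta)$ Fermi-Pasta-Ulam-Tsingou (FPUT) lattice with an odd number $N$ of particles at small energy $E$. Comito, Lotriglia and Bustamante bounded the number of positive Lyapunov exponents of its 5-wave normal form by $\mathcal P_N=N-2-\mathcal J_N$, where $\mathcal J_N$ counts quadratic invariants, and observed numerically that the bound is reached for $N=9$. We prove that such hyperchaos exists in the untruncated lattice and determine its strength. (i) We obtain closed formulas for the 5-wave coefficients and for $\mathcal J_N$. (ii) We show that no Lyapunov exponent exceeds $CE^{5/4}$. (iii) For $3\mid N$, $N\ge9$, and all but finitely many $\beta/\alpha^2\le4/3$, every small energy level carries an ergodic measure whose entropy and $\mathcal P_N$ largest exponents are of order $E^{5/4}$ (with one exponent fewer for $N=21,27$). The topological entropy is therefore of exact order $E^{5/4}$.

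## 1. Introduction

The FPUT lattice [2] is a ring of $N$ unit masses with Hamiltonian
$$H=\sum_{j\in\mathbb Z/N}\Big(\frac{p_j^2}{2}+\frac{r_j^2}{2}+\frac{\alpha r_j^3}{3}+\frac{\beta r_j^4}{4}\Big),\qquad r_j=q_{j+1}-q_j .$$
Its fourth-order normal form is integrable [3,4], and the rigorous low-energy theory surveyed in [6] is mainly a theory of stability. Low-energy chaos has been studied through resonance heuristics and simulations [7–9].

Resonant quintets exist when $3\mid N$ and $N\ge9$ [5]. Comito, Lotriglia and Bustamante [1] derived the corresponding normal form and used the resonant cluster matrix of [10] to tabulate $\mathcal J_N$ for $N\le30$. From simulations at $N=9$ they concluded that quintets govern the hyperchaos of the lattice. We know of no published proof that the $\mathcal P_N$ unstable directions occur, even in the truncated equations, and of no determination of their rates.

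Remove the centre of mass, and let $\Sigma_E$ be the component of $\{H=E\}$ near equilibrium. Constants may depend on $N,\alpha,\beta$.

**Theorem.** Let $N$ be odd and $\alpha\neq0$.

**(a)** For small $E$, all Lyapunov exponents on $\Sigma_E$ are at most $CE^{5/4}$. They are at most $CE^{3/2}$ if $3\nmid N$.

**(b)** Let $3\mid N$, $N\ge9$ and $\beta\le4\alpha^2/3$, with $\beta/\alpha^2$ outside a finite set depending on $N$. For every small $E$, the surface $\Sigma_E$ carries an ergodic invariant probability measure with entropy at least $cE^{5/4}$ and at least $\mathcal P_N$ Lyapunov exponents greater than $cE^{5/4}$. For $N=21,27$ the same holds with $\mathcal P_N-1$ exponents. In all these cases
$$cE^{5/4}\le h_{\rm top}(\Sigma_E)\le CE^{5/4}.$$

**(c)** Write $N=3^am\ge9$ with $a\ge1$ and $3\nmid m$. Then
$$\mathcal J_N=N/3+c_N-\chi_N .$$

- If $a=1$, then $c_N$ is the number of orbits on $\mathbb Z/m$ of the multiplicative group generated by $-1$ and $2$.
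- If $a\ge2$, then $c_N$ is $2\cdot3^{a-2}$ times the number of orbits of multiplication by $-2$ on $\mathbb Z/m$ whose length is divisible by $3^{a-1}$.
- The correction $\chi_N$ is $0$ if $5\nmid N$, $1$ if $45\mid N$, and $2$ otherwise.

Part (c) gives $\mathcal J_N=3,5,9,9$ for $N=9,15,21,27$, as tabulated in [1]. It also gives $\mathcal P_N\ge7N/12-3$, so the number of unstable directions grows linearly with $N$.

Section 2 treats the normal form and proves (c). Section 3 proves (a) and (b), with $N=9$ as a case study. Section 4 contains conclusions, and the appendix holds two supporting calculations.

## 2. Normal modes, resonant quintets and the normal form

### 2.1. Normal modes

By scaling we take $\alpha=1$. Put
$$\varrho=\tfrac32\beta-1,\qquad \omega_k=2\sin\frac{\pi k}N,\qquad \sigma_k=\sin^2\frac{\pi k}N,\qquad d_k=1-\varrho\sigma_k .$$
The hypothesis $\beta\le4/3$ makes every $d_k$ positive.

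Let $X$ be the set of multiples of $\pi/N$, modulo $2\pi$, with $\sin x\ne0$. Write $r_j=\sum_{x\in X}\hat r_xe^{2ixj}$, where $\hat r_{-x}=\overline{\hat r_x}$ and
$$\hat r_{\pi k/N}=(\omega_kI_k/2N)^{1/2}e^{-i\varphi_k},\qquad 0<k<N .$$
Here $(I_k,\varphi_k)$ are the action-angle variables of the linear chain. A monomial $\prod\hat r_{x_i}$ is resonant if $\sum x_i\in\pi\mathbb Z$ and $\sum\sin x_i=0$.

There are no resonant triads. For odd $N$, Lie transformations that preserve translation invariance give
$$H=H_2+\frac1N\sum_kd_kI_k^2+\frac{\varrho}{2N}H_2^2+H_5+O(6),\qquad H_2=\omega\cdot I. \tag{1}$$
The quartic part is that of [4, Theorem 1.1], and $H_5$ consists of resonant quintets.

### 2.2. Classification of resonant quintets

For $0\ne n\in\mathbb Z/N$ let $x_n=2\pi(n/2)/N$, the division by $2$ being taken modulo $N$. Each element of $X$ is either $x_n$ or $\pi-x_n$, with momentum $n$ or $-n$ respectively. A quintet thus consists of residues $n_i$ and signs $\epsilon_i$ with
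$$\sum\sin x_{n_i}=0,\qquad \sum\epsilon_in_i=0 .$$

The first equation is a vanishing sum of five roots of unity of odd order and five negatives of such roots. Minimal vanishing sums of weight at most 12 are listed in [11]. In that list, the counts of the two kinds of root differ as follows (weight 9 cannot occur here):

| weight | 2 | 3 | 5 | 6 | 7 | 8 | 10 |
|---|---|---|---|---|---|---|---|
| difference | 0 | 3 | 5 | 2 | 1 or 7 | 4 | 2 |

The only balanced decompositions of ten are $2+2+2+2+2$, $3+3+2+2$ and $5+5$. The first would make five nonzero residues symmetric under negation, which is impossible. In the second, three of the $n_i$ form a coset of $M=N/3$ and the other two are opposite. In the third, the $n_i$ form a coset of $N/5$, and the momentum condition forces it to contain $\pm M$, with that element carrying the one exceptional sign. Hence there are no quintets unless $3\mid N$. The two families are those constructed in [5].

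Extend $\varphi\in\mathbb R^{N-1}$ to an odd function on $X$, and define odd functions $S,A$ on $\mathbb Z/N$ by
$$\varphi(x_n)=S(n)+A(n),\qquad \varphi(\pi-x_n)=S(n)-A(n).$$
For $n\notin M\mathbb Z$ set
$$\theta_n=\sum_{j=0}^2S(n+jM),\qquad T(n)=\sum_{j=0}^2A(n+jM),$$
$$F_n=T(n)-2A(3n/2),\qquad G_n=T(n)-2A(n)-2A(n/2).$$
Solving the momentum condition shows that the phases of the first family are $\theta_n\pm F_n$ and $\theta_n\pm G_n$. We call $l=3n/2$, respectively $l=n/2$, the *pair mode*, and we identify $l$ with $-l$.

A *class* is a set $\pm n+M\mathbb Z$ with $n\notin M\mathbb Z$. It consists of three modes $k,M-k,M+k$ with $0<k<M/2$. Up to sign it has one form $F$, three forms $G$, and one form
$$\theta=S_k+S_{M-k}-S_{M+k},\qquad S_k=\tfrac12(\varphi_k+\varphi_{N-k}).$$

The forms $F,G$ of a class are linearly independent. Indeed, the pair modes of the three $G$ fill the class of $n/2$, and that of $F$ lies outside it. This settles the matter unless the classes of $n$ and $n/2$ coincide, in which case the forms are those listed in Section 3.5.

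The second family exists when $15\mid N$. With modes counted in units of $N/15$, its phases are $\theta_*\pm\nu_*$, where
$$\theta_*=S_4+S_5-S_1-S_2-S_7,\qquad \nu_*=A(2)-A(1)-A(4)-A(5)-A(7).$$

### 2.3. Interaction coefficients

Temporarily add $\gamma r^5/5$ to the potential, and write $H^{(j)}$ for the part of $H$ of degree $j$. If the generator $\chi$ removes $H^{(3)}$, then $H_5$ is the resonant part of
$$H^{(5)}+\{H^{(4)},\chi\}+\tfrac13\{\{H^{(3)},\chi\},\chi\}.$$
The middle term is $\beta\sum_jr_j^3\{r_j,\chi\}$. The factor $\{r_j,\chi\}$ is the second-order bound wave of $\ddot r=\Delta(r+r^2)$. For $y\ne-x$, its coefficient of $\hat r_x\hat r_ye^{2i(x+y)j}$ is
$$g(x,y)=\frac{\sin^2(x+y)}{(\sin x+\sin y)^2-\sin^2(x+y)}=\frac{1+\cos(x+y)}{2\sin x\sin y}.$$
No quintet contains both $x$ and $-x$. Summing over ordered quintets,
$$H_5=\frac N5\sum f\prod_i\hat r_{x_i},\qquad f=\gamma+\frac\beta2\Pi+f_0,\qquad \Pi=\sum_{i<j}g(x_i,x_j),$$
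with $f_0$ independent of $\beta$ and $\gamma$.

We determine $f_0$ from integrability, following an idea of Zakharov and Schulman [12]. The Toda chain with force $\Phi(r)=(e^{2r}-1)/2$ has $\beta=2/3$ and $\gamma=1/3$. It conserves
$$J=\sum_j\Big[\tfrac23p_j^3+(p_j+p_{j+1})\Phi(r_j)\Big],$$
whose quadratic part $J_2$ is proportional to $\sum_k\sin(2\pi k/N)I_k$. In normal-form variables $J$ has no cubic part, since there are no resonant triads. The resonant quintic part of $\{J,H\}=0$ is therefore $\{J_2,H_5\}=0$.

Up to sign, $\sum_i\sin2x_i$ is the value of $F_n$, $G_n$ or $\nu_*$ at $A(n)=\sin(2\pi n/N)$. These values are $-2A(3n/2)$, $-2A(n)-2A(n/2)$ and $-2A(M)$, all nonzero. So $f=0$ for the Toda chain. Returning to $\gamma=0$, we obtain
$$f=-\tfrac13(1-\varrho\Pi). \tag{2}$$

To evaluate $\Pi$, use $2\Pi=e_2(\csc x_i)+e_2(\cot x_i)-10$, where $e_j$ denotes the elementary symmetric polynomials. For the first family, with pair $y,y+\pi$, this becomes
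$$2\Pi=-11+e_2+2e_1\cot y,$$
where $e_1,e_2$ now refer to the cotangents of the triple. For $F$ we have $(e_1,e_2)=(3\cot3x,-3)$ with $3x\equiv-2y \pmod\pi$. For $G$ the sign of $\cot x$ is reversed, and $x\equiv-2y$. With $\sigma=\sigma_l$,
$$\Pi_F=-4-\frac3{2\sigma},\qquad \Pi_G=\frac1{2\sigma}+\frac{16\sigma}{1-4\sigma}. \tag{3}$$
In particular $|\Pi|>2$ for this family.

As a check, take $N=9$, $\beta=0.05$ and the quintet $\{3,4;2,6,8\}$, for which $\Pi=-6$. In the normalisation of [1] its coefficient has modulus
$$4|f|\prod_i|\sin x_i|^{1/2}=\tfrac43(4.55)(3\sqrt3/32)^{1/2}=2.4446\ldots,$$
which is the value printed there.

### 2.4. Quadratic constants of motion

Let $\mathcal N$ be the common kernel of all quintet phases. It is the null space of the resonant cluster matrix, so $\mathcal J_N=\dim\mathcal N$ and $\omega\in\mathcal N$. It splits as $\mathcal N_S\oplus\mathcal N_A$.

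The $(M-1)/2$ forms $\theta$ have disjoint supports and leave $M$ dimensions for $S$. The form $\theta_*$ removes one more, because it involves mode $M$.

Adding the three equations $G=0$ of a class gives
$$T(n)=2T(n/2). \tag{4}$$
Doubling permutes the classes, so $T=0$. The equations $F=G=0$ are then equivalent to
$$T=0,\qquad A=0\ \text{on multiples of }3,\qquad A(2n)=-A(n)\quad(n\notin M\mathbb Z). \tag{5}$$
A solution is determined by its values on $n\equiv1\pmod 3$.

If $a=1$, these values form a function on $\mathbb Z/m$ invariant under $-1$ and $2$, and any such function is allowed.

If $a\ge2$, they form a function on $\mathcal G\times\mathbb Z/m$, where $\mathcal G\subset(\mathbb Z/3^a)^\times$ is the cyclic group of order $3^{a-1}$ generated by $-2$. The function must be invariant under $-2$. Expand it in characters of $\mathcal G$. The condition $T=0$ selects the $2\cdot3^{a-2}$ faithful characters. Each gives one solution for every orbit in $\mathbb Z/m$ of length divisible by $3^{a-1}$, and none for other orbits.

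Finally, $\nu_*=0$ is a new condition if $a=1$, since (5) leaves $A(M)$ free. It follows from (5) if $a\ge2$. This proves (c).

## 3. Chaos characterization: Lyapunov exponents and entropy

### 3.1. Upper bound

Let $\varepsilon=\sqrt E$ and write the complex normal-form amplitudes as $\varepsilon z_k$. By (1),
$$i\dot z_k=(\omega_k+\varepsilon^2L_k)z_k+O(\varepsilon^3),$$
where the real functions $L_k$ are linear in the $|z_j|^2$ and the remainder is bounded in $C^1$. For a tangent vector $\delta z$, put $\delta I_k=2\operatorname{Re}(\bar z_k\delta z_k)$. Then
$$\frac d{dt}|\delta z|\le C\varepsilon^2|\delta I|+C\varepsilon^3|\delta z|,\qquad \Big|\frac d{dt}\delta I\Big|\le C\varepsilon^3|\delta z| .$$
The norm $|\delta z|+\varepsilon^{-1/2}|\delta I|$ therefore grows at rate at most $C\varepsilon^{5/2}$.

If $3\nmid N$, the remainder is $O(\varepsilon^4)$, and the weight $\varepsilon^{-1}$ gives the rate $C\varepsilon^3$. This proves (a). The upper bound on $h_{\rm top}$ follows from the variational principle and Ruelle's inequality [18], which bounds entropy by the sum of the positive exponents.

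### 3.2. Dynamics near a fully resonant torus

Replace $H$ by $H-\varrho H^2/2N$. This changes time by a factor $1+O(E)$ and removes the term $H_2^2$ from (1).

Let $D_k=2d_k/N>0$. Call a positive vector $I$ *fully resonant* if $\Omega=(D_kI_k)$ lies in $\mathcal N$. Write the actions as $\varepsilon^2(I+\sqrt\varepsilon\,p)$ and use the time $\tau=\varepsilon^{5/2}t$. The Hamiltonian becomes
$$\mathcal H=\Lambda\cdot p+\tfrac12\sum_kD_kp_k^2+V(\varphi)+\sqrt\varepsilon\,R,\qquad V=H_5(I,\cdot). \tag{6}$$
Here $\Lambda=\varepsilon^{-5/2}\omega+\varepsilon^{-1/2}\Omega\in\mathcal N$, and $R$ is bounded with its derivatives for bounded $p$.

For any prescribed value of $\mathcal H$, every small energy $E$ corresponds to that value for some $\varepsilon\asymp\sqrt E$. Rates of order one in $\tau$ are thus rates of order $E^{5/4}$. We measure angles in the metric $\sum\varphi_k^2/D_k$.

### 3.3. Two chaotic planar systems

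We construct chaotic orbits by constrained minimisation, in the manner of Mather [13] and Bolotin and Rabinowitz [14]. The role of the slow direction at a saddle goes back to Turaev and Shilnikov [16]; see also [15].

Let $v$ be a smooth doubly periodic potential on a Euclidean plane, and let $e>\max v$. The action of a path of free duration is
$$\int\big(\tfrac12|\dot q|^2+e-v\big)\,dt .$$
Its minimum between two points is their distance in the Jacobi metric.

We say that $(v,e)$ *has gates* if there are an affine function $\ell$ and, for each binary sequence, compact segments $B_n\subset\{\ell=n\}$, $n\ge0$, with the following properties.

- **(G1)** The segment $B_0$ is fixed, and there are finitely many triples $(B_{n-1},B_n,B_{n+1})$ up to periods of $v$. Sequences that differ within their first $j$ terms have gates $B_n$ a uniform distance apart for some $n\le2j$.
- **(G2)** Any path of least action from a given point of $B_{n-1}$, through $B_n$, to a given point of $B_{n+1}$ stays in $|\ell-n|<3/2$. It meets $\{\ell=n\}$ only in the relative interior of $B_n$.

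**Lemma 1.** For kinetic energy $\frac12(\dot s^2+K^2\dot a^2)$ with $K\ne1$, the potential $\cos s\cos a$ has gates for some $e>1$.

*Proof.* By symmetry assume $K>1$. Take $\ell=a/\pi$. The even gates are $|s|\le\rho$. The odd gates are $s\in\pm[s_0,\pi]$, with signs given by the sequence. The numbers $s_0$ and $\rho$ will be small, and $e=1+\rho^2$.

Reflections in the lines $s\in\pi\mathbb Z$ and $a\in\pi\mathbb Z$ are isometries. A shortest geodesic between consecutive gates therefore stays in the rectangle bounded by their lines and by $s=\pm\pi$, and meets its boundary only at its endpoints. It remains to exclude the endpoints of the middle gate in (G2).

*The endpoint $s=\pi$.* Both geodesics leave it transversally towards $s<\pi$. Moving it inwards shortens both.

*The endpoint $s=s_0$.* At $e=1$, the diagonal joins the origin to the line $a=\pi$ with length $\sqrt{8(1+K^2)}<4K$. A shortest curve from the origin to this line cannot end at $(0,\pi)$. If it did, it would be perpendicular to the line and so contain the vertical segment, whose length is $4K$. Hence some $(s_*,\pi)$ with $0<s_*\le\pi$ is strictly closer to the origin than $(0,\pi)$ is. By continuity, for small $s_0$ and $\rho$, replacing $s_0$ by $s_*$ shortens both geodesics.

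*The endpoint $s=\rho$.* Consider an orbit leaving $(\rho,0)$ with $\dot s\ge0$. Its equations are
$$\ddot s=\sin s\cos a,\qquad K^2\ddot a=\cos s\sin a,$$
so $|a|+|\dot a|\le C\rho e^{t/K}$. Fix $\lambda\in(1/K,1)$, and fix $r$ so that $\ddot s\ge\lambda^2s$ when $0\le s\le r$ and $|a|\le r$. Then $s\ge\rho\cosh\lambda t$ until $s=r$. At that moment $|a|+|\dot a|\le C\rho^{1-1/(K\lambda)}$.

For small $\rho$ the orbit then follows the separatrix in $a=0$ beyond $s=\pi$, and so leaves the rectangle. Both shortest geodesics must therefore start with $\dot s<0$. Moving the endpoint inwards shortens both.

The remaining endpoints are mirror images of these. ∎

**Lemma 2.** For kinetic energy $\frac12\dot\phi^2+\frac12K^2(\dot y-\kappa\dot\phi)^2$ with $\kappa\notin\mathbb Z$, the potential $\cos\phi+\lambda\cos y$ has gates at $e=1+2\lambda$ for small $\lambda>0$.

*Proof.* Let $\Gamma'(y)=K\sqrt{2(2-\cos y)}$ and $b(y)=\Gamma(y-\kappa\pi)-\Gamma(y+\kappa\pi)$. The function $b$ is periodic, and nonconstant because $\kappa\notin\mathbb Z$. Let $y_0$ maximise it. The gates are
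$$\phi=(2n+1)\pi,\qquad y\in[y_0,y_0+2\pi]+2\pi k_n,$$
where $k_0=0$, and $k_{n+1}-k_n$ is $k$ or $k+2$ according to the sequence. Here $k>|\kappa|+2$ is a fixed integer.

We claim that the distance between points $y,y'$ of consecutive gates is, uniformly,
$$8+\sqrt\lambda\,\big[\Gamma(y'-\kappa\pi)-\Gamma(y+\kappa\pi)\big]+o(\sqrt\lambda). \tag{7}$$
Take the gates at $\phi=\pm\pi$, put $\psi=y-\kappa\phi$, and split the action as
$$\int\big(\tfrac12\dot\phi^2+1-\cos\phi\big)+\int\big(\tfrac12K^2\dot\psi^2+\lambda(2-\cos y)\big).$$

For the upper bound, follow the $\phi$-separatrix towards $0$ for a time $\log(1/\lambda)$ with $\psi$ fixed. Then move $\psi$ optimally at $\phi=0$, and leave in the same way.

For the lower bound, the two integrals are at least $8$ and $\sqrt\lambda\int\Gamma'(y)|\dot\psi|$. On a minimiser they are at most $8+O(\sqrt\lambda)$ and $O(\sqrt\lambda)$. Hence $\phi$ is monotone up to $o(1)$ and spends bounded time outside any neighbourhood of $0$. In bounded time $\psi$ moves by $o(1)$. So $\Gamma'(y)$ may be replaced by $\Gamma'(\psi)$ with an error $o(\sqrt\lambda)$, which gives (7).

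The same bounds show that any return to a gate line lasts a time $o(1)$ and changes $y$ by $o(1)$. By (7), the middle point in (G2) nearly minimises $b$, so it stays away from the ends of its gate. ∎

### 3.4. From the planar system to the lattice

Consider an orthogonal splitting $\mathbb R^{N-1}=\Xi\oplus\mathcal Q\oplus\mathcal N'$, where $\dim\mathcal Q=2$, $\mathcal N'\supset\mathcal N$, and both $\mathcal N'$ and $\mathcal Q\oplus\mathcal N'$ are rational subspaces. Use coordinates $(\xi,q,\psi)$ with any origin.

**Proposition.** Let $(v,e)$ have gates on $\mathcal Q$. There is $\delta_0>0$ with the following property. Suppose that, along a family of fully resonant actions with $\mu\to0$, a positive multiple of $V$ equals
$$V^\sharp(\xi)+\mu v_\mu(\xi,q,\psi),$$
where:

- $V^\sharp$ is fixed and has a nondegenerate maximum at $0$;
- $v_\mu$ is bounded in $C^3$;
- $|v_\mu(0,q,\psi)-v(q)|\le\delta_0$.

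Then every small energy level carries an ergodic measure whose entropy and $\dim\Xi+1$ largest exponents are at least $cE^{5/4}$.

*Proof.* The positive multiple is absorbed by rescaling $p$ and $\tau$. We choose $\mu$ small first and then $\varepsilon$.

*Step 1: minimisation.* Work on $\mathbb R^{N-1}/(\mathcal N'\cap2\pi\mathbb Z^{N-1})$, so that $\psi$ lies in a compact torus. Replace $V^\sharp$ by $-Y$, where $Y$ is uniformly convex, has bounded Hessian, and equals $V^\sharp(0)-V^\sharp$ near $0$. Cut off $R$ outside $|p|\le1$. For small $\varepsilon$, the Hamiltonian (6) is strictly convex in $p$, with Lagrangian
$$L=\tfrac12|\varphi'-\Lambda|^2+Y(\xi)-\mu v_\mu+O(\mu^2).$$
For small $\delta_0$ and $\mu$ we have
$$L+\mu e\ge\tfrac12|\varphi'-\Lambda|^2+\tfrac12Y+c\mu .$$

Given a finite sequence of gates, minimise $\int(L+\mu e)\,d\tau$ over paths whose $q$-component visits them in order. The duration is free, and so are $\xi$ and $\psi$ at all gates. Tonelli's theorem gives a minimiser. Between gates it is an orbit on the level $\mathcal H=\mu e$. The momentum $p_\xi$ is continuous and vanishes at both ends.

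*Step 2: the normal variables are small.* We have $\xi'=p_\xi+O(\mu^2)$ and $p_\xi'=\nabla Y+O(\mu)$. Therefore
$$(\xi\cdot p_\xi)'\ge c(|\xi|^2+|p_\xi|^2)-C\mu^2 .$$
Since $\xi\cdot p_\xi$ vanishes at both ends, it is $O(\mu^2)$ throughout. Integrating over unit intervals and using the equations again gives $|\xi|+|p_\xi|=O(\mu)$.

*Step 3: the gates are inactive.* Use the time $\sqrt\mu\,\tau$ and divide the action by $\sqrt\mu$. On paths with $|\xi|+|\xi'|=O(\mu)$, the integrand is
$$\tfrac12|\dot q|^2+e-v(q)+\tfrac12|\dot\psi-\Lambda/\sqrt\mu|^2+O(\delta),\qquad \delta=\delta_0+C\mu .$$

Fix an interior gate $B_n$ and an integer $k$. Alter the minimiser between $B_{n-k}$ and $B_{n+k}$ as follows.

- Join its gate points by shortest planar geodesics, choosing the point on $B_n$ optimally.
- Bring $\xi$ to zero in unit $\tau$-time at each end.
- Give $\psi$ a constant velocity that matches the two ends on its torus.

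The block lasts a time at least $ck$, so matching $\psi$ costs $O(1/k)$. If the block reaches an end of the sequence, truncate it there; no matching is then needed. The error terms cost $O(\delta k)$, because duration is bounded by a multiple of planar action.

Choose $k\asymp\delta^{-1/2}$. Minimality shows that, between $B_{n-1}$ and $B_{n+1}$, the planar action exceeds the minimum in (G2) by $O(\sqrt\delta)$. The $\psi$-term is also $O(\sqrt\delta)$ there.

By (G1) and compactness, paths with sufficiently small excess satisfy the conclusions of (G2) with a uniform margin. This fixes $\delta_0$. Every nearby path then crosses $\{\ell=n\}$ inside $B_n$, so the minimiser has no corner there.

The action bound and $p'=O(\mu)$ give $p=o(1)$ as $\mu\to0$. The modifications of Step 1 are therefore inactive, and we have an orbit of the lattice. Consecutive gates are at most $C\mu^{-1/2}$ apart in $\tau$. Taking limits realises every infinite sequence.

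*Step 4: entropy.* Divide the compact set of lifted initial points into finitely many small cells. Two orbits that start in one cell and remain close on the torus have close lifts. By (G1) and (G2), they cannot belong to different sequences.

So there are at least $c2^j$ separated orbits of duration $Cj\mu^{-1/2}$. The variational principle gives an ergodic measure of entropy at least $c\sqrt\mu$. It is supported on complete orbits with $|\xi|+|p_\xi|=O(\mu)$ and $p$ small.

*Step 5: exponents.* For the Hamiltonian $\frac12\sum D_kp_k^2+V^\sharp$, the manifold $\xi=p_\xi=0$ is normally hyperbolic. It has $\dim\Xi$ unstable directions, and tangent vectors grow at most linearly.

The time-one map of (6) is a $C^2$-small perturbation of the time-one map of this system, composed with translation by $\Lambda$. These translations lie in a compact group of symmetries of the unperturbed map, so the smallness required is uniform in $\varepsilon$.

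Cut off the perturbation away from small $p$. The persistence theorem [17] gives a nearby $C^2$ invariant manifold that contains all complete orbits staying near it. Our measure lives on this manifold and has $\dim\Xi$ normal exponents bounded below. Ruelle's inequality, applied on the manifold, gives one further exponent of size at least $c\sqrt\mu$.

Since $\mu$ is now fixed, returning to the time $t$ completes the proof. ∎

If $\mathcal N'=\mathcal N$, then $\dim\Xi+1=N-2-\mathcal J_N=\mathcal P_N$.

### 3.5. A case study: $N=9$

From now on $\Omega_k=\Omega_{N-k}$. The conditions $\theta=0$ then read $\Omega_{M+k}=\Omega_k+\Omega_{M-k}$. Combining the phases $\theta\pm\nu$ gives
$$V=\sum_{\text{classes }c}\cos\theta_c\;U_c(A),\qquad U_c=\sum_{\nu\in\{F,G\}}w_\nu\cos\nu(A),$$
with an additional term $w_*\cos\theta_*\cos\nu_*$ if $15\mid N$. By (2), a form with pair mode $l$ has weight
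$$w_\nu=C_\nu\,\frac{1-\varrho\Pi_\nu}{1-\varrho\sigma_l}\;\Omega_l\prod_{k\in c}(\Omega_k/d_k)^{1/2}, \tag{8}$$
where $C_\nu\ne0$ is independent of $\varrho$ and $\Omega$. We exclude the finitely many $\varrho$ at which some $f$ vanishes.

For $N=9$ there is one class. In the coordinates $(A(1),A(4),A(7))$,
$$G_1=(-1,3,1),\qquad G_4=(1,-1,3),\qquad G_7=(3,1,-1),\qquad F=T+2A(3).$$
The pair modes are $4,2,1,3$ respectively.

Take $(\Omega_1,\Omega_2,\Omega_4,\Omega_3)=(\mu,1,1+\mu,\lambda\mu)$ and divide $V$ by the product in (8). The terms with $G_1$ and $G_4$ form $V^\sharp$. It has a nondegenerate maximum because $\theta,G_1,G_4$ are independent.

On the remaining plane, $(A(1),A(4),A(7))=t(5,2,-1)$ and $A(3)$ is free. The remaining phases are $\phi=G_7=18t$ and $y=F=\phi/3+2A(3)$. The $t$ and $A(3)$ directions are orthogonal, so Lemma 2 applies with $\kappa=1/3$ and small $\lambda$.

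The Proposition now gives $\mathcal P_9=4$ exponents. Only the four values $\varrho=1/\Pi$ from (3) are excluded, and they satisfy $|\varrho|<1/2$. Both the pure $\alpha$-lattice and the example $\alpha=1$, $\beta=0.05$ of [1] are therefore covered.

### 3.6. The case $N>9$

Choose a mode
$$u=M\ \text{ if }15\mid N,\qquad u=3\ \text{ if }9\mid N\text{ and }5\nmid N,\qquad u=1\ \text{ otherwise}.$$
Put $\Omega_u=\mu^2$, and also $\Omega_9=\mu^2$ if $N=27$. When $15\mid N$, the condition $\theta_*=0$ determines $\Omega_4=\Omega_1+\Omega_2+\Omega_7-\Omega_5$, in units of $N/15$.

Call a term of $V$ *retained* if it contains none of these small modes. As $\mu\to0$, the retained terms converge to a potential $V^\sharp$, and $V-V^\sharp=O(\mu)$. The terms of exact order $\mu$ belong to the class of $u$, or to the second family if $u=M$. Let $Z$ be the common kernel of the retained forms.

Appendix A.2 shows that the other parameters can be chosen so that $V^\sharp$ has a maximum that is nondegenerate transversally to $Z$.

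Appendix A.1 shows that, for $N\ne21,27$, the space $Z/\mathcal N$ is two-dimensional. Its coordinates are $s$, equal to $\theta_u$ or $\theta_*$, and $a$, the coefficient of the direction $A(u)$. These are orthogonal and have unequal masses.

Each form that occurs at order $\mu$ contains $A(u)$ with coefficient $\pm1$. On the maximum set of $V^\sharp$, the order-$\mu$ potential is therefore $w_0\cos s\cos a$ after a translation. Appendix A.2 also gives $w_0\ne0$. Lemma 1 and the Proposition, with $\mathcal N'=\mathcal N$, prove (b).

For $N=21,27$, the space $Z/\mathcal N$ is three-dimensional. The appendix shows that the potential is still arbitrarily close to a multiple of $\cos s\cos a$, with unequal masses. We include the extra direction in $\mathcal N'$ and obtain $\mathcal P_N-1$ exponents. ∎

## 4. Conclusions

For odd $N$, resonant quintets set the largest scale of chaos at small energy. In the parameter range of (b), they produce entropy and linearly many Lyapunov exponents of order $E^{5/4}$. When $3\nmid N$, no exponent exceeds $CE^{3/2}$. The proof applies equally to the truncated equations of [1], so the bound $\mathcal P_N$ found there is attained for the lengths covered, other than 21 and 27.

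The result has three limits:

- The measures may be singular. KAM theory applies to these lattices for generic $\beta$ [4], and we claim nothing about typical initial data.
- The constants are not uniform in $N$.
- Even $N$, the range $\beta>4\alpha^2/3$, and the last exponent for $N=21,27$ are not settled here.

## Appendix A. Supplementary material

### A.1. Kernels and masses

The retained forms $\theta$ omit exactly one independent form, which gives the coordinate $s$. Let $Z_A$ be the $A$-part of $Z$, and let $\mathbf e_k$ be the coordinate vector of $A(k)$. We first show that $Z_A=\mathcal N_A\oplus\mathbb R\mathbf e_u$ for $N\ne21,27$.

**The case $u=M$.** If $9\nmid N$, only $\nu_*$ is removed. If $9\mid N$, one form $F$ is removed as well, but $\nu_*$ is redundant by (5). In both cases the kernel gains exactly $\mathbf e_M$.

**The case $u=3$.** Let $A\in Z_A$, and normalise $A(3)=0$. On the classes prime to 3, equation (4) gives $T=0$. Their forms $F$ then give $A(n)=0$ whenever $n$ is divisible by 3 but not by 9.

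Suppose $27\mid N$. Every removed equation now holds, except possibly $F_3$, which needs $A(9/2)=0$. If $N\ne27$, the retained form $F_6$ gives $A(9)=0$. Equation (4) gives $T(9)=0$, and $G_9$ then gives $A(9/2)=0$. If $N=27$, the vector $\mathbf e_9$ is the only extra direction, and it enters $V$ only at order $\mu^3$.

Suppose $27\nmid N$. Each class of multiples of 3 contains exactly one multiple $n$ of 9, up to sign. Outside the class of $u$, a retained form $G$ at another element of the class gives $A(n)=0$. In the class of $u$, the form $G_{2n}$ gives the same. So $A$ vanishes on all multiples of 3, and every removed equation holds.

**The case $u=1$, $M\ge11$.** Let $A\in Z_A$, and adjust $A(1)$ so that $G_2=0$. All equations outside the class of 1 now hold.

By (4), $T$ vanishes off the doubling cycle of that class, and $T(2^j)=2^jT(1)$ along one turn of the cycle. The forms $G_6,F_2,F_4$ give
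$$T(6)=2A(6)+2A(3)=T(4)+T(2)=6T(1).$$
But $|T(6)|$ is either zero or a power of 2 times $|T(1)|$. Hence $T=0$.

The forms $F$ now make $A$ vanish on multiples of 3, except possibly at $3/2$, and $G_3$ handles that value. In each class, the two remaining values of $A$ are opposite. The equations $G=0$ say that the value at the element $\equiv1\pmod3$ is constant along doubling cycles. Omitting one link of a cycle does not change this condition. So (5) holds.

**Masses.** Up to a common factor, the inverse masses of $s$ and $a$ are their squared norms as linear forms on $Z$, in the metric $\sum(S(k)^2+A(k)^2)/d_k$.

For $u=1,3$ and $N\neq21$, we have $\|s\|^2=\sum_{k\in c}d_k$, where $c$ is the class of $u$. Also $a=T(u)$ on $Z_A$. The class $c$ contains a multiple of 3, other than $u$, at which $Z_A$ vanishes. The Cauchy-Schwarz inequality gives $\|a\|<\|s\|$.

For $u=M$, use units of $N/15$. Orthogonal projection gives
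$$\|s\|^2=d_5+\sum_{(i,j,k)=(1,4,6),(2,7,3)}\Big[d_i+d_j-\frac{(d_i-d_j)^2}{d_i+d_j+d_k}\Big].$$
On $Z_A$ we have $A(1)=A(4)=A(7)=-A(2)$, so
$$\|a\|^2\le d_5+\frac{16}{d_1^{-1}+d_2^{-1}+d_4^{-1}+d_7^{-1}}\le d_5+\sum_{(i,j)=(1,4),(2,7)}\Big[d_i+d_j-\frac{(d_i-d_j)^2}{d_i+d_j}\Big].$$
Thus $\|a\|<\|s\|$ when $\varrho\ne0$.

**The case $N=21$.** The retained equations leave $A(1)$ and $A(7)$ free and give
$$\big(A(2),\dots,A(6),A(8),A(9),A(10)\big)=(t-p,\ p,\ 3p-t,\ t,\ 2p,\ p+t,\ 3p,\ -2p-t)$$
with parameters $t,p$. On this space,
$$F_1=-G_1=G_{15}=a:=A(1)+t+5p .$$
The fourth form, $G_8$, has pair mode 4, and its relative weight is made arbitrarily small in A.2. We take $\mathcal N'=Z\cap\{s=a=0\}$.

At $\varrho=0$, the metric on $Z_A$ is $A(1)^2+A(7)^2+5t^2-2pt+29p^2$. Hence $\|a\|^2=77/36$, whereas $\|s\|^2=3$. Both are rational functions of $\varrho$, so they agree for only finitely many $\varrho$.

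### A.2. A nondegenerate maximum

**Choice of weights.** In each class, call one of the modes $k,M-k$ *light* and the other two modes *heavy*. The mode $u$ is light if it belongs to a class. Mode 4 is light if $N=21$. Modes 1 and 3, in units of $N/15$, are light if $15\mid N$.

Set the remaining free parameters $\Omega_k$ equal to powers of a small number $\zeta$. Take the exponents positive and rationally independent, with those of light modes exceeding all others.

By (8), the exponent of the light mode of a class has a half-integer coefficient only in the weights of that class. The retained weights therefore have distinct orders in $\zeta$, except that the two forms $G$ of a class with heavy pair modes are tied. We call the forms of one order a *block*.

There is one further tie when $15\mid N$. Then $\Omega_4\sim2\Omega_2$, and the form $F$ of the class $\{1,4,6\}$ joins the tied pair of that class. Give mode 2 the smallest exponent, and mode 1 the smallest light exponent. This block of three independent forms is then the largest of all.

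Within a block, the limiting weights are constant multiples of $(1-\varrho\Pi)/(1-\varrho\sigma_l)$, up to a common factor. The $\sigma_l$ are distinct and $|\Pi|>2$, so these functions of $\varrho$ are linearly independent. After excluding finitely many $\varrho$, we may assume:

- no signed sum of the limiting weights in a block vanishes;
- a tied pair satisfies $|w|\ne\lambda^2|w'|$ for each of the finitely many ratios $\lambda$ arising below.

The same applies to the order-$\mu$ weights. Their leading block cannot cancel, so $w_0\ne0$ for small $\zeta$. For $N=21$, the weight of $G_8$ is $o(w_0)$.

**The $\theta$ directions.** Take a global maximum of $V^\sharp=\sum\cos\theta_c\,U_c(A)$. Suppose $U_c=0$ there. Then every value of $\theta_c$ gives a maximum, so $\nabla U_c=0$. The forms of the class are independent, so all their sines vanish. Hence $U_c=\sum\pm w_\nu$, which is nonzero for small $\zeta$. This is a contradiction.

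Thus $\cos\theta_c=\pm1$. The Hessian is block diagonal, and negative definite in the $\theta_c$. Moreover $A$ is a global maximum of $U=\sum\pm U_c$, with the corresponding signs.

**The $A$ directions.** Order the blocks and write $U=\sum_j\eta_jU^{(j)}$, where $\eta_{j+1}/\eta_j\to0$ and each $U^{(j)}$ has a limit as $\zeta\to0$. Let $Z_j$ be the common kernel of the first $j$ blocks, with $Z_0$ the whole space.

Along a subsequence, the signs are fixed and the maxima converge to some $A_*$. Translations in $Z_{j-1}$ leave the earlier blocks unchanged. So $A_*$ maximises the limit of $U^{(j)}$ on $A_*+Z_{j-1}$.

This maximum is nondegenerate modulo $Z_j$. That is clear when the nonzero restrictions of the forms of the block are independent. Otherwise the function is
$$w\cos(t+t_0)+w'\cos(\lambda t+t_1).$$
At a degenerate maximum its first three derivatives vanish. This forces $|w|=\lambda^2|w'|$, which was excluded.

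Finally, decompose a vector orthogonal to $Z_A$ as $h=\sum h_j$, with $h_j\in Z_{j-1}\cap Z_j^\perp$. For small $\zeta$, the Hessian at the maximum satisfies
$$-D^2U[h]\ge\sum_j\eta_j\Big(c|h_j|^2-C\sum_{i<j}|h_i|^2\Big)\ge\frac c2\sum_j\eta_j|h_j|^2 .$$
The maximum is therefore nondegenerate transversally to $Z$. We fix such a $\zeta$ before choosing $\mu$ and $\varepsilon$.

## References

1. T. Comito, M. Lotriglia, M. D. Bustamante, On the role of 5-wave resonances in the nonlinear dynamics of the Fermi-Pasta-Ulam-Tsingou lattice, arXiv:2502.21293.
2. E. Fermi, J. Pasta, S. Ulam, Studies of nonlinear problems, Los Alamos report LA-1940 (1955).
3. B. Rink, Symmetry and resonance in periodic FPU chains, Commun. Math. Phys. 218 (2001).
4. A. Henrici, T. Kappeler, Normal form for odd periodic FPU chains, arXiv:nlin/0611063.
5. M. D. Bustamante, K. Hutchinson, Y. V. Lvov, M. Onorato, Exact discrete resonances in the Fermi-Pasta-Ulam-Tsingou system, arXiv:1810.06902.
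6. D. Bambusi, A. Carati, A. Maiocchi, A survey on rigorous results for the dynamics of periodic FPU chains, arXiv:2606.07018.
7. D. L. Shepelyansky, Low-energy chaos in the Fermi-Pasta-Ulam problem, Nonlinearity 10 (1997).
8. G. Benettin, S. Pasquali, A. Ponno, The Fermi-Pasta-Ulam problem and its underlying integrable dynamics: an approach through Lyapunov exponents, arXiv:1801.05199.
9. A. Patra, S. Flach, Thermalization of weakly nonintegrable FPUT and Toda dynamics: a Lyapunov spectrum perspective, arXiv:2603.22806.
10. K. L. Harper, M. D. Bustamante, S. V. Nazarenko, Quadratic invariants for discrete clusters of weakly interacting waves, J. Phys. A 46 (2013).
11. B. Poonen, M. Rubinstein, The number of intersection points made by the diagonals of a regular polygon, SIAM J. Discrete Math. 11 (1998).
12. V. E. Zakharov, E. I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980).
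13. J. N. Mather, Variational construction of connecting orbits, Ann. Inst. Fourier 43 (1993).
14. S. V. Bolotin, P. H. Rabinowitz, A variational construction of chaotic trajectories for a reversible Hamiltonian system, J. Differential Equations 148 (1998).
15. M. Berti, P. Bolle, Variational construction of homoclinics and chaos in presence of a saddle-saddle equilibrium, Ann. Scuola Norm. Sup. Pisa 27 (1998).
16. D. V. Turaev, L. P. Shilnikov, On Hamiltonian systems with homoclinic curves of a saddle, Soviet Math. Dokl. 39 (1989).
17. M. W. Hirsch, C. C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Mathematics 583, Springer (1977).
18. D. Ruelle, An inequality for the entropy of differentiable maps, Bol. Soc. Brasil. Mat. 9 (1978).
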